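\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),font=\normalfont,leftmargin=*,nosep}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\ee}{\mathrm e}

\title{Flow equivalences between shifts of finite type with optimal bounds on the lengths of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a flow equivalence between irreducible shifts of finite type must distort the lengths of periodic orbits. The optimal lower and upper bounds are the infimum and supremum of the ratios of the two ordered length spectra, and they can be approached simultaneously. In particular, Williams' conjecture, although false, holds for irreducible shifts up to an arbitrarily small distortion. We also characterize when one irreducible shift of finite type is the return map of another to a proper section. As an application, we obtain degree bounds for isomorphisms between Leavitt path algebras and matrix rings over them, including an approximate form of Hazrat's graded classification conjecture for aperiodic graphs. The proof reduces a weighted graph to loops recording its shortest orbits and lengthens the other edges by permuting paths.
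\end{abstract}

\section{Introduction}\label{sec:introduction}

For a finite directed graph $E=(E^0,E^1,s,r)$, let $A_E$ be its adjacency matrix and $X_E$ its two-sided edge shift. We call $E$ \emph{irreducible} if it is strongly connected and $X_E$ is infinite. A \emph{weight} on $E$ is a function $f:E^1\to(0,\infty)$, extended additively to paths. The length $f(\gamma)$ of a periodic orbit $\gamma$ is the sum of $f$ over one least period. Listed with multiplicity, these lengths form the \emph{length spectrum}
$$
\ell_1(f)\le\ell_2(f)\le\ell_3(f)\le\cdots.
$$
For $f=1$ we write $|\gamma|$ and $\ell_j(E)$. The Bowen--Franks group and its unit class are
$$
\BF(E)=\mathbb Z^{E^0}\Big/\Bigl\langle v-\sum_{s(e)=v}r(e):v\in E^0\Bigr\rangle\quad\text{and}\quad[1_E]=\sum_{v\in E^0}[v].
$$

A \emph{flow equivalence} $\Phi$ from $X_E$ to $X_F$ is a homeomorphism of the mapping tori that preserves the oriented flow lines. It induces a bijection of periodic orbits and an isomorphism $\Phi_*:\BF(E)\to\BF(F)$. Given weights $f$ on $E$ and $g$ on $F$, we say that $\Phi$ has \emph{distortion in $[a,b]$} if
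$$
a\,f(\gamma)\le g(\Phi\gamma)\le b\,f(\gamma)\qquad\text{for every periodic orbit }\gamma.
$$

In \cite{Franks}, Franks proved that the shifts of two irreducible graphs are flow equivalent exactly when their Bowen--Franks groups are isomorphic and $\det(I-A_E)=\det(I-A_F)$. His theorem gives no bound on the distortion. For unit weights, a flow equivalence without distortion exists exactly when the shifts are conjugate. Williams' conjecture \cite{Williams} predicted that shift equivalence suffices for this, and Kim and Roush \cite{KR} disproved it for irreducible shifts. Bilich and Dor-On \cite{BD} have shown that graded Morita equivalence of the Leavitt path algebras is also equivalent to conjugacy. Hence the Morita form of Hazrat's graded classification conjecture \cite{Hazrat} fails as well.

These results leave the problem of finding the least possible distortion, and in particular of deciding whether the counterexamples survive a small change of lengths. We know of no earlier statement of the problem in this quantitative form. The following theorem solves it.

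\begin{theorem}\label{thm:main}
Let $(E,f)$ and $(F,g)$ be irreducible weighted graphs with flow equivalent shifts. Put
$$
a_0=\inf_{j\ge1}\frac{\ell_j(g)}{\ell_j(f)}\quad\text{and}\quad b_0=\sup_{j\ge1}\frac{\ell_j(g)}{\ell_j(f)}.
$$
\begin{enumerate}
\item If some flow equivalence has distortion in $[a,b]$, then $a\le a_0$ and $b\ge b_0$.
\item If $a<a_0$ and $b>b_0$, then every isomorphism $\BF(E)\to\BF(F)$ is induced by a flow equivalence with distortion in $[a,b]$.
\end{enumerate}
\end{theorem}

For unit weights, the length spectrum is equivalent to the zeta function $\det(I-tA_E)^{-1}$. Thus distortion in $[1-\varepsilon,1+\varepsilon]$ is possible for every $\varepsilon>0$ if and only if the zeta functions are equal and the Bowen--Franks groups are isomorphic. This holds for all shift equivalent irreducible graphs.

A \emph{section} of a shift is a clopen set meeting every orbit. Inducing on a section can only shorten orbits, and for this one-sided problem there is an exact answer. We write $h$ for topological entropy.

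\begin{theorem}\label{thm:return}
Let $E$ and $F$ be irreducible. Then $X_E$ is conjugate to the return map of $X_F$ to a proper section if and only if the two shifts are flow equivalent, $h(X_E)>h(X_F)$, and $\ell_j(E)\le\ell_j(F)$ for all $j$.
\end{theorem}

For a field $K$, let $L_K(E)$ be the Leavitt path algebra, with its $K$-linear involution. Edges have degree $1$, ghost edges have degree $-1$, and matrices are graded entrywise.

\begin{theorem}\label{thm:leavitt}
Let $E,F$ be irreducible, with $F$ aperiodic, and let $d\ge1$. Suppose that $\det(I-A_E)=\det(I-A_F)$ and that some isomorphism $\BF(E)\to\BF(F)$ sends $[1_E]$ to $d[1_F]$. Define $a_0,b_0$ using unit weights, and let $0<a<a_0$ and $b>b_0$. Then there is a $K$-linear $*$-isomorphism
$$
\phi:L_K(E)\longrightarrow M_d(L_K(F))
$$
such that, for every path $\alpha$ with $n$ edges, the homogeneous components of $\phi(\alpha)$ have degrees between $\lfloor an\rfloor$ and $\lceil bn\rceil$.
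\end{theorem}

Hazrat's conjecture assumes an isomorphism of dimension modules that preserves the order and the unit. For irreducible aperiodic graphs this implies the hypotheses of Theorem~\ref{thm:leavitt} with $d=1$ and $a_0=b_0=1$. The algebras then admit isomorphisms that preserve degrees of long paths up to any prescribed relative error.

For the graph with one vertex and $N$ loops and $\gcd(d,N-1)=1$, Abrams, \'Anh and Pardo \cite[Th.~4.14]{AAP} proved that $L_K(E)\cong M_d(L_K(E))$. Khanh and Thanh \cite[Th.~1.1]{KT} showed that the images of the edges can be taken of degree at most $2$. Theorem~\ref{thm:leavitt} gives degrees in $\{0,1,2\}$ for edges, and replaces the resulting bound $2n$ for paths by $\lceil(1+\varepsilon)n\rceil$.

The closest earlier result on flow equivalences is the extension theorem of Boyle, Carlsen and Eilers \cite[Th.~4.2]{BCE}. It prescribes a flow equivalence on a proper subshift, for instance on finitely many periodic orbits as in \cite[Sec.~3]{BC}. It does not control the remaining orbits. We use it after showing that all edges outside a suitable subgraph can be made arbitrarily long at little cost.

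Section~\ref{sec:moves} collects the graph moves. Section~\ref{sec:weights} spreads a large change in the length of one path over many paths, each of which changes little. Section~\ref{sec:bouquets} reduces a graph to a subgraph determined by its length spectrum and compares two graphs containing the same subgraph. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Flow equivalences and graph moves}\label{sec:moves}

We use \cite{LM} for basic symbolic dynamics. For a weighted graph, let $A_E(\beta)$ be the matrix whose $(u,v)$ entry is the sum of $\ee^{-\beta f(e)}$ over the edges $e:u\to v$. If $E$ is irreducible, there is a unique $h(f)>0$ at which this matrix has spectral radius one. Let $\pi_f(t)$ count the periodic orbits of length at most $t$. By \cite[Ch.~6]{PP},
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}\frac{\log\pi_f(t)}t=h(f),\quad\text{so}\quad\ell_j(f)\sim\frac{\log j}{h(f)}.
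\end{equation}
In particular, $0<a_0\le b_0<\infty$ in Theorem~\ref{thm:main}.

Suppose $k:E^1\to\mathbb R$ has nonnegative sum on every simple cycle. Let $u(v)$ be the minimum of $k$ over paths ending at $v$, including the empty path. Then
\begin{equation}\label{eq:potential}
k(e)+u(s(e))-u(r(e))\ge0\qquad\text{for every edge }e.
\end{equation}
The function on the left has the same sums as $k$ on closed paths, and is integer valued if $k$ is.

By Parry and Sullivan \cite{PS}, in the form of \cite[Th.~4.1]{BCEiso}, every flow equivalence from $X_E$ to $X_F$ is isotopic to one induced by a conjugacy between the return maps to two sections. For irreducible $E,F$, this common return map is the shift of an irreducible graph $W$, and $X_E,X_F$ are discrete towers over $X_W$. Summing an edge function of $E$ or $F$ over the columns of the tower gives a locally constant function on $X_W$. After passing to a higher block graph, we may regard finitely many such functions as edge functions of $W$.

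A \emph{ray} is a set $\{y\in X_E:y_i=x_i\text{ for }i\le n\}$, where $x\in X_E$. Its class in $\BF(E)$ is $[r(x_n)]$. To compute $\Phi_*$, divide a ray into subrays, shift them into the section, apply the conjugacy, and add the classes of the resulting rays. This is Boyle's isotopy futures representation \cite[Sec.~7]{Boyle}.

\begin{theorem}[{\cite[Th.~4.2]{BCE}}]\label{thm:extension}
Let $E,F$ be irreducible with flow equivalent shifts. Every flow equivalence from a proper subshift of $X_E$ to a proper subshift of $X_F$ extends to a flow equivalence $\Phi$ from $X_E$ to $X_F$. The isomorphism $\Phi_*$ may be prescribed arbitrarily.
\end{theorem}

We use three moves, in which the new edges are labelled by old paths.
\begin{enumerate}
\item To \emph{eliminate} a vertex without a loop, delete it and add an edge $ee'$ for every edge $e$ entering it and every edge $e'$ leaving it.
\item To \emph{expand} an edge $e:u\to v$ with $u\ne v$, replace it by the edges $ee'$ with $s(e')=v$. To expand it \emph{backwards}, replace it by the edges $e'e$ with $r(e')=u$. We do this only when the result is strongly connected.
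\item To \emph{detach} a loop $y$ at $u$ at depth $N\ge1$, move it to a new vertex $u_y$ and add an edge $y^N:u\to u_y$. For each old edge $e\ne y$ leaving $u$, add a copy $u_y\to r(e)$ of $e$ and edges $y^je:u\to r(e)$ for $1\le j<N$.
\end{enumerate}
In each case a bi-infinite path factors uniquely, by a local rule, as a path in the new graph. In (c), for example, a maximal run $y^j$ followed by $e$ is one edge if $j<N$, and passes through $u_y$ otherwise. The new shift is therefore a return map of the old one. We transfer edge functions by summing over labels, so the moves preserve all lengths of periodic orbits.

A set of nonempty paths is \emph{non-overlapping} if two different occurrences of its members in a path never share an edge. The next lemma is the marker method of \cite[Sec.~2]{BLR}, with words of unequal lengths.

\begin{lemma}\label{lem:words}
Let $\mathcal W$ be a finite non-overlapping set of paths in an irreducible graph $E$. Let $\theta$ be a permutation of $\mathcal W$ preserving sources and ranges. Replacing every occurrence of each $w\in\mathcal W$ by $\theta(w)$ defines a flow equivalence of $X_E$ that acts trivially on $\BF(E)$.
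\end{lemma}

\begin{proof}
Cut each bi-infinite path into occurrences of members of $\mathcal W$ and the remaining single edges. At each cut, record the current vertex $v$ and the longest suffix $z$ of the past that is a proper prefix of a member. This suffix is empty after an occurrence of a member, since otherwise completing it would produce an overlap.

The return map to the cuts is thus the edge shift of the following graph on the pairs $(v,z)$. An edge $e$ leaving $v$ may be read if $ze$ does not end in a member. Every $w\in\mathcal W$ starting at $v$ may be read, and leads to $(r(w),\varnothing)$. The map $\theta$ permutes parallel edges of this graph. It gives an automorphism of the return map that fixes the class of every ray.
\end{proof}

\section{Returns and changes of weight}\label{sec:weights}

Let $c>1$. Two weights $f,g$ on an irreducible graph $E$ are \emph{$c$-close} if some flow equivalence from $(E,f)$ to $(E,g)$ has distortion in $[c^{-1},c]$ and acts trivially on $\BF(E)$. This relation is symmetric and is preserved by the moves. The constants multiply under composition.

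For a nonempty set $O\subseteq E^0$, an \emph{$O$-return} is a nonempty path with both endpoints in $O$ and no interior vertex in $O$. Let $\mathcal B$ be the set of $O$-returns $w$ with $f(w)\ne g(w)$, and put $m(w)=\min\{f(w),g(w)\}$.

\begin{lemma}\label{lem:chain}
Suppose that $f=g$ on closed paths avoiding $O$. Let $\mathcal S$ be a non-overlapping set of concatenations of $O$-returns outside $\mathcal B$. Put $J_i=[c^i,c^{i+1})$, and assume that
$$
\bigl|\{z\in\mathcal S:s(z)=u,\ r(z)=v,\ f(z)\in J_i\}\bigr|\ge\bigl|\{w\in\mathcal B:m(w)<c^{i-1}\}\bigr|
$$
for all $u,v\in O$ and $i\in\mathbb Z$. Then $f$ and $g$ are $c^3$-close.
\end{lemma}

\begin{proof}
For a return $w$, define $p,q$ by $f(w)\in J_p$ and $g(w)\in J_q$. Call $w$ \emph{bad} if $|p-q|\ge3$. Removing closed subpaths that avoid $O$ shows that $|f-g|$ is bounded on returns. Hence only finitely many returns are bad.

For each bad $w$ and each $i$ with $\min(p,q)+2\le i\le\max(p,q)-1$, choose $z_i\in\mathcal S$ with the same source and range as $w$ and with $f(z_i)=g(z_i)\in J_i$. Such a choice is needed only if $m(w)<c^{i-1}$. By the hypothesis, all chosen paths can be distinct. Define $\theta$ by the cycles
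$$
\begin{aligned}
w&\mapsto z_{p+2}\mapsto z_{p+3}\mapsto\cdots\mapsto z_{q-1}\mapsto w&&\text{if }p<q,\\
w&\mapsto z_{p-1}\mapsto z_{p-2}\mapsto\cdots\mapsto z_{q+2}\mapsto w&&\text{if }p>q.
\end{aligned}
$$
Different occurrences of returns do not overlap, and no bad return is a factor of a member of $\mathcal S$. The bad returns and the chosen paths therefore form a finite non-overlapping set $\mathcal W$. Apply Lemma~\ref{lem:words}.

For $x\in\mathcal W$, the numbers $f(x)$ and $g(\theta x)$ lie in intervals $J_i$ whose indices differ by at most two. Their ratio lies in $[c^{-3},c^3]$. The same holds for $f(w)$ and $g(w)$ when $w$ is not bad. A periodic orbit meeting $O$ is a concatenation of pieces of these two kinds. An orbit avoiding $O$ is fixed and has the same length for both weights.
\end{proof}

A \emph{star} on $O$ with centre $o\in O$ consists of a finite set $\Lambda$ of loops at $o$, together with edges $p_u:u\to o$ and $q_u:o\to u$ for $u\in O\setminus\{o\}$. We let $p_o,q_o$ be empty paths. The threshold in the next lemma does not depend on the ambient graph.

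\begin{lemma}\label{lem:star}
Fix a weighted star on $O$ and $\beta>0$ with $\sum_{y\in\Lambda}\ee^{-\beta f(y)}>1$. For every $C>0$ and $c>1$, there is $T$ with the following property. Let $f,g$ be weights on an irreducible graph containing the star. Assume that
\begin{enumerate}
\item both weights extend the given weight on the star,
\item $f=g$ on closed paths avoiding $O$,
\item $m(w)\ge T$ for $w\in\mathcal B$, and $\sum_{w\in\mathcal B}\ee^{-\beta m(w)}\le C$.
\end{enumerate}
Then $f$ and $g$ are $c$-close.
\end{lemma}

\begin{proof}
As $c$ is arbitrary, it suffices to prove $c^3$-closeness. Choose distinct $y,z\in\Lambda$, and consider the prefix code
$$
\Lambda_N=\{y^je:0\le j<N,\ e\in\Lambda\setminus\{y\}\}.
$$
Summing a geometric series shows that $\sum_{x\in\Lambda_N}\ee^{-\beta f(x)}>1$ for large $N$. Fix such an $N$, and take $h>\beta$ with $\sum_{x\in\Lambda_N}\ee^{-hf(x)}=1$.

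For a word $x$ over $\Lambda_N$, put $\widehat x=y^{N+1}z\,x\,y^Nz$. This word ends in $z$, and $y^{N+1}$ occurs only at its beginning. Two overlapping occurrences of such words must therefore begin together. Both end just after the next run of $N$ letters $y$, so they coincide.

For $t>0$, consider the words over $\Lambda_N$ whose weight first reaches $t$ at their last letter. They are the leaves of a finite full tree, so the numbers $\ee^{-hf(x)}$ sum to one. There are thus at least $\ee^{ht}$ such words, and their weights are $t+O(1)$.

For each large $i$, take these words with $t=c^i$ and distribute them as evenly as possible among the pairs $(u,v)\in O^2$. If $x$ is assigned to $(u,v)$, put $p_u\widehat xq_v$ in $\mathcal S$. There is $i_0$ such that, for $i\ge i_0$, these paths have weight in $J_i$ and each pair receives at least $C\exp(\beta c^i)$ of them. Use only $i\ge i_0$. Then no $x$ is used twice. Two occurrences sharing an edge $p_u$ or $q_v$ also share the adjacent loop, so $\mathcal S$ is non-overlapping.

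Set $T=c^{i_0}$. By (c), the number of $w\in\mathcal B$ with $m(w)<c^{i-1}$ is at most $C\exp(\beta c^i)$, and it is zero for $i<i_0$. Lemma~\ref{lem:chain} applies.
\end{proof}

Write $E-o$ for the graph obtained by deleting the vertex $o$ and its incident edges.

\begin{lemma}\label{lem:prepare}
Let $(E,f)$ be irreducible and let $o\in E^0$.
\begin{enumerate}
\item There are $\beta>0$ and a finite set $\Lambda$ of $o$-returns such that $A_{E-o}(\beta)$ has spectral radius less than one and $\sum_{w\in\Lambda}\ee^{-\beta f(w)}>1$.
\item Suppose that every vertex has a loop. Given a finite set $\Lambda$ of $o$-returns and $T>0$, expansions produce a star on $E^0$ with centre $o$ and loop set $\Lambda$, with all nonloop edges leaving $o$ of weight at least $T$. They change neither $E-o$ nor the set of $o$-returns.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $A_{E-o}(h(f))$ has spectral radius less than one. The Schur complement formula for the singular matrix $I-A_E(h(f))$ then gives $\sum_w\ee^{-h(f)f(w)}=1$, where $w$ runs over the $o$-returns. Take $\beta$ slightly smaller than $h(f)$ and truncate the sum. This proves (a).

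For (b), expanding $e:o\to v$ leaves an edge from $o$ to $v$, since $v$ has a loop, and creates an edge to every successor of $v$. Repeated backward expansion of the nonloop edges entering $o$ likewise produces all the edges $p_u$. After doing this, repeatedly expand all nonloop edges leaving $o$. This produces the edges $q_u$, turns any given return into a loop, and makes the other edges leaving $o$ arbitrarily long.
\end{proof}

\section{Reduction to bouquets and their comparison}\label{sec:bouquets}

A \emph{bouquet} consists of a vertex $o$ with at least two loops and finitely many other vertices with one loop each, and has no further edges. The latter loops are its \emph{side loops}. For a bouquet $Z\subseteq E$, a \emph{stretch function} is a function $k:E^1\to\mathbb Z_{\ge0}$ vanishing exactly on $Z^1$. As $L\to\infty$, the $j$th term of the length spectrum of $f+Lk$ is eventually the $j$th term for $(Z,f)$.

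The first reduction removes short edges without adding vertices, apart from those carrying detached loops. It is a graph version of the clearing of low-degree terms from polynomial matrices, as used in \cite{KOR}.

\begin{proposition}\label{prop:first}
Let $(E,f)$ be irreducible and let $c>1$. After finitely many moves, the graph contains a bouquet with a stretch function $k$ such that $f$ and $f+Lk$ are $c$-close for every $L\ge0$.
\end{proposition}

\begin{proof}
Eliminate vertices until every vertex has a loop. Let $O$ be the remaining vertex set, fix $o\in O$, and put $D=O\setminus\{o\}$. Choose $\beta$ and $\Lambda$ by Lemma~\ref{lem:prepare}(a). The sum
$$
C=\sum_{w\text{ an $o$-return}}\ee^{-\beta f(w)}
$$
is finite. Let $T$ be the threshold of Lemma~\ref{lem:star} for the star $\Lambda$ on $\{o\}$ and the constants $C,\sqrt c$. Apply Lemma~\ref{lem:prepare}(b) with this $T$. Let $M\ge0$ bound the weights of the resulting edges $p_u,q_u$. Let $T'$ be the threshold for this star on $O$ and the constants $C\ee^{2\beta M},\sqrt c$.

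While some edge with both endpoints in $D$ has weight less than $T'$, choose a shortest such edge. Expand it if it is not a loop. If it is a loop $y$, detach it at a depth $N$ with $Nf(y)\ge T'$. The new edges within $D$ are longer than the removed edge. Their weights lie in the semigroup generated by the original weights, which has only finitely many elements below $T'$. The procedure therefore stops.

These moves preserve the star, the edges leaving $o$, and the set of $o$-returns. The graph remains strongly connected. Induction on the moves also shows that every edge from $O$ to a new vertex has weight at least $T'$. A nonloop edge leaving a new vertex ends at an older vertex. Consequently, closed paths avoiding $O$ are powers of detached loops.

Let $Z$ consist of the loops at $o$ and the detached loops. Divide the edges outside $Z$ into the set $K'$ of those not incident with $o$ and the set $K''$ of the others.

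First compare $f$ with $f+L\mathbf1_{K'}$, using the star on $O$. An $O$-return $w:u\to v$ containing an edge of $K'$ is an edge within $D$ or passes through a new vertex. Thus $u\in D$ and $f(w)\ge T'$. The map $w\mapsto q_uwp_v$ is an injection into the $o$-returns, so these paths satisfy $\sum_w\ee^{-\beta f(w)}\le C\ee^{2\beta M}$. By Lemma~\ref{lem:star}, the two weights are $\sqrt c$-close.

Next compare $f+L\mathbf1_{K'}$ with $f+L\mathbf1_{K'\cup K''}$, using the star on $\{o\}$. They agree on $E-o$. A changed return starts with a nonloop edge and has weight at least $T$, and the sum in Lemma~\ref{lem:star}(c) is at most $C$. These weights are also $\sqrt c$-close. Take $k=\mathbf1_{K'\cup K''}$.
\end{proof}

For $1\le n\le n'-2$, let $Z(n,n')$ be the bouquet with side loops $z_1,\ldots,z_n$ and loops $z_{n+1},\ldots,z_{n'}$ at $o$. We reach it by repeatedly detaching a shortest loop. This is Lazard elimination, which Boyle, Buzzi and G\'omez apply to loop graphs in \cite{BBG}.

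\begin{proposition}\label{prop:normal}
Let $(E,f)$ be irreducible, let $1<c<\sqrt2$, and fix $\kappa$ with $2/c<\kappa<2$. For every sufficiently large $n$, put $n'=\lfloor n^\kappa\rfloor$. After finitely many moves, the graph contains $Z(n,n')$ with a stretch function $k$ such that
\begin{enumerate}
\item $c^{-1}\ell_j(f)\le f(z_j)\le c\,\ell_j(f)$ for $1\le j\le n'$,
\item $f$ and $f+Lk$ are $c^{10}$-close for all sufficiently large $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the bouquet $Z_1$ and stretch function $k_1$ from Proposition~\ref{prop:first}. Let $(\lambda_j)$ be the length spectrum of $Z_1$. A bijection of orbits with distortion in $[c^{-1},c]$ changes each term of the length spectrum by at most a factor $c$. Letting $L\to\infty$ gives
$$
c^{-1}\ell_j(f)\le\lambda_j\le c\,\ell_j(f).
$$
By \eqref{eq:growth}, $\lambda_j\sim(\log j)/h$ for some $h\ge h(f)/c$. Put $\lambda=\lambda_n$. For large $n$, every side loop of $Z_1$ is shorter than $\lambda$, and
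\begin{equation}\label{eq:range}
2\lambda/c\le\lambda_{n'}<2\lambda.
\end{equation}

Let $Y$ denote the subgraph on which $k_1$ vanishes, also after subsequent moves. Its length spectrum remains $(\lambda_j)$. Repeatedly detach a shortest loop $y$ of $Y$ at $o$, at a depth $N$ with $Nf(y)\ge2\lambda$. At every stage, the orbits of $Y$ avoiding $o$ are the old side loops and the detached loops. Every $o$-return in $Y$ of weight less than $2\lambda$ is a loop. While fewer than $n$ orbits of $Y$ avoid $o$, a shortest orbit through $o$ has length at most $\lambda$ and is therefore a loop.

Stop when $n$ orbits avoid $o$. Their lengths are $\lambda_1,\ldots,\lambda_n$, and we call them $z_1,\ldots,z_n$. All $o$-returns in $Y$ now have weight at least $\lambda$. Each remaining orbit of length less than $2\lambda$ is thus a loop at $o$. By \eqref{eq:range}, we can choose distinct loops $z_j$ at $o$ with $f(z_j)=\lambda_j$ for $n<j\le n'$. This gives $Z=Z(n,n')$ and proves (a).

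Let $k_2$ be the indicator of $Y^1\setminus Z^1$, and put $k=k_1+k_2$. For $L\ge\lambda$, we compare $f+Lk_1$ and $f+Lk$ by Lemma~\ref{lem:chain}, with $O=\{o\}$ and with $c^3$ in place of $c$. An edge counted by $k_2$ starts at $o$ or at a vertex just created. Apart from its loop, such a vertex is entered only from $o$ or from a later vertex. Hence the weights agree on closed paths avoiding $o$.

Every changed return has $m(w)\ge\lambda$. Distinct $o$-returns give distinct periodic orbits. If $n$ is large, \eqref{eq:growth} therefore gives
\begin{equation}\label{eq:demand}
\bigl|\{w\in\mathcal B:m(w)<t/c^3\}\bigr|\le\pi_f(t/c^3)\le\ee^{ht}\qquad\text{for }t\ge\lambda.
\end{equation}
For $t<\lambda$, the set on the left is empty.

Divide $z_{n+1},\ldots,z_{n'}$ into classes $\Lambda_0,\ldots,\Lambda_3$ according to the index modulo four. The set of words
$$
\mathcal S=\Lambda_0\cup\bigcup_{i\ge0}\Lambda_1\Lambda_2^{\,i}\Lambda_3
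$$
is non-overlapping. Suppose $\lambda\le t_0\le2\lambda/c^2$. By \eqref{eq:range}, the indices $j$ with $t_0<\lambda_j<ct_0$ form an interval within $(n,n']$. By \eqref{eq:growth}, there are at least $8\ee^{ht_0}$ of them when $n$ is large, so each class contains at least $\ee^{ht_0}$. For every $p\ge1$, the set $\mathcal S$ therefore contains at least $\ee^{hpt_0}$ words with $p$ letters and weight in $(pt_0,cpt_0)$.

Given $t\ge\lambda$, put $q=\lfloor t/\lambda\rfloor$ and choose
$$
(p,t_0)=
\begin{cases}
(q,t/q),&t/q\le2\lambda/c^2,\\
(2q,\lambda),&t/q>2\lambda/c^2.
\end{cases}
$$
In both cases $t\le pt_0\le c^2t$. Thus $\mathcal S$ has at least $\ee^{ht}$ members with weight in $[t,c^3t)$. Together with \eqref{eq:demand}, this verifies the hypothesis of Lemma~\ref{lem:chain}. The weights $f+Lk_1$ and $f+Lk$ are $c^9$-close, and (b) follows.
\end{proof}

The extension theorem identifies two graphs along a common bouquet. It may change the number of long edges on an orbit by a large factor. The next proof removes this factor by first shortening the edges of a star.

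\begin{proposition}\label{prop:compare}
Let $(E,f)$ and $(F,g)$ be irreducible with flow equivalent shifts. Suppose that both contain $Z=Z(n,n')$, with stretch functions $k$ and $k'$, and that $0<a\le g/f\le b$ on $Z^1$. Fix $c>1$ and an isomorphism $\tau:\BF(E)\to\BF(F)$. For all sufficiently large $L$, some flow equivalence from $(E,f+Lk)$ to $(F,g+Lk')$ induces $\tau$ and has distortion in $[a/c,bc]$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:extension}, the identity of $X_Z$ extends to a flow equivalence inducing $\tau$. Pass to a common section, and regard $f,g,k,k'$ as edge functions of an irreducible graph $W$.

The points of $X_W$ along which $k$ vanishes are the points along which $k'$ vanishes. They form the edge shift of a subgraph $W_0$, whose edges we take to be those occurring in these points. Since this shift is flow equivalent to $X_Z$, the graph $W_0$ is a disjoint union of one irreducible graph and finitely many cycles.

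For small $\eta>0$, the function $k-\eta\mathbf1_{W^1\setminus W_0^1}$ is nonnegative on all simple cycles. By \eqref{eq:potential}, we may change $k$, without changing its sums on closed paths, so that $k\ge\eta\mathbf1_{W^1\setminus W_0^1}$. It still vanishes on $W_0$, because each edge of $W_0$ lies on a cycle of sum zero. Do the same for $k'$. The two functions now have the same zero set, which we continue to call $W_0$ after moves.

Eliminate vertices until every vertex of $W$ has a loop. Choose $o$ in the irreducible component of $W_0$, and apply Lemma~\ref{lem:prepare}(a) to that component with the weight $f$. We obtain $\beta>0$ and returns $\Lambda$ in $W_0$. Since the other components are cycles, $A_{W_0-o}(\beta)$ has spectral radius less than one. Make corresponding choices for $g$. By Lemma~\ref{lem:prepare}(b), we may assume that both sets of returns consist of loops and that there are edges $p_u,q_u$ for all $u\ne o$.

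We claim that, for each $c_1>1$, there is $T$ such that any two weights equal to $f$ on $W_0$ and at least $T$ elsewhere are $c_1^3$-close. By continuity of the spectral radius, we can choose $T_0$ so that the weight $f_0$ equal to $f$ on $W_0$ and to $T_0$ elsewhere satisfies
$$
C=\sum_{w\text{ an $o$-return}}\ee^{-\beta f_0(w)}<\infty.
$$
Let $T_1\ge T_0$ be a threshold in Lemma~\ref{lem:star} for the star $\Lambda$ on $\{o\}$ and the constants $C,c_1$. Let $Q$ consist of the edges $p_u,q_u$ outside $W_0$. Give them weight $T_1$, and give the other edges of the star on $W^0$ their weight $f$. Let $T\ge T_1$ be a threshold for this star and the constants $|W^1|,c_1$.

Suppose $f_1,f_2$ equal $f$ on $W_0$ and are at least $T$ elsewhere. Obtain $f_i'$ from $f_i$ by changing its values on $Q$ to $T_1$. The first star shows that $f_i$ and $f_i'$ are $c_1$-close. For the second star, returns are single edges, and $f_1',f_2'$ are at least $T$ wherever they differ. They are therefore $c_1$-close. This proves the claim, and the same argument applies to $g$.

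Take $c_1^7=c$. Let $f^*$ equal $f$ on $W_0$ and a constant $M$ elsewhere, and let $g^*$ equal $g$ on $W_0$ and $aM$ elsewhere. For large $L$ and $M$, the claim shows that $f+Lk$ is $c_1^3$-close to $f^*$, and that $g+Lk'$ is $c_1^3$-close to $g^*$.

On closed paths in $W_0$ we have $af\le g\le bf$. Removing cycles gives a constant $B$ such that $af-B\le g\le bf+B$ on all paths in $W_0$. Hence a periodic orbit with $j$ edges outside $W_0$ satisfies
$$
af^*(\gamma)-jB\le g^*(\gamma)\le bf^*(\gamma)+jB\quad\text{and}\quad f^*(\gamma)\ge jM.
$$
For large $M$, the identity from $(W,f^*)$ to $(W,g^*)$ has distortion in $[a/c_1,bc_1]$. Composing the three maps proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\Phi$ has distortion in $[a,b]$. The images of the $j$ shortest orbits have length at most $b\ell_j(f)$, so $\ell_j(g)\le b\ell_j(f)$. The inverse bijection gives $a\ell_j(f)\le\ell_j(g)$. This proves (a).

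For (b), choose $1<c<\sqrt2$ with $a\le c^{-23}a_0$ and $c^{23}b_0\le b$. Apply Proposition~\ref{prop:normal} to both graphs with the same $\kappa$ and $n$. On the resulting bouquet,
$$
c^{-2}a_0\le g(z_j)/f(z_j)\le c^2b_0\qquad\text{for }1\le j\le n'.
$$
The moves are now fixed, so we may transfer the prescribed isomorphism of Bowen--Franks groups through them. For large $L$, Proposition~\ref{prop:compare} realizes it with distortion in $[c^{-3}a_0,c^3b_0]$ for the weights $f+Lk$ and $g+Lk'$. Returning to $f$ and $g$ costs a factor $c^{10}$ on each side and leaves the induced isomorphism unchanged.
\end{proof}

\paragraph{Return maps.} Let $q_n(X)$ be the number of orbits of least period $n$, and put $\pi_X(n)=\sum_{i\le n}q_i(X)$. Krieger's theorem \cite{Krieger} states that a subshift $Y$ embeds in a mixing shift of finite type $X$ if $h(Y)<h(X)$ and $q_n(Y)\le q_n(X)$ for all $n$. Passing to a tower lets us use cumulative counts instead.

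\begin{lemma}\label{lem:embed}
Let $X,Y$ be shifts of irreducible graphs, with $h(X)>h(Y)$ and $\pi_X\ge\pi_Y$. Then $Y$ embeds as a proper subshift of a discrete tower over $X$.
\end{lemma}

\begin{proof}
Let $p$ be the period of $X$, and choose $\max\{h(Y),h(X)/2\}<\beta<\beta'<h(X)$. For every finite set $P$ of periodic orbits, there is a subshift $X_1\subseteq X$ disjoint from $P$ such that
\begin{equation}\label{eq:many}
q_n(X_1)\ge\ee^{\beta n}\qquad\text{for all large multiples $n$ of $p$}.
\end{equation}
Indeed, choose a closed path $\mu$ occurring in no orbit of $P$. Let $N$ be a large multiple of $p$. For each multiple $m\in[N,2N]$ of $p$, at least $\ee^{\beta'm}$ closed paths with $m$ edges begin with $\mu$. Let $X_1$ consist of the points in which every block of length $4N$ contains $\mu$. Concatenation gives at least $\ee^{\beta'n}$ points of period $n$ in $X_1$. Only $O(\ee^{h(X)n/2})$ of them have smaller least period, which proves \eqref{eq:many}.

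First take $P$ to be one orbit. Choose $n_0$ such that $\pi_{X_1}(n)\ge\pi_Y(n)$ for $n\ge n_0$, and such that the periods at most $n_0$ in $X$ have greatest common divisor $p$. Choose an orbit $\gamma$ outside $X_1$ with $|\gamma|>n_0$. Let $U$ be a clopen set meeting $\gamma$ once and missing $X_1$ and all orbits of period at most $n_0$. The tower with roof $1+\mathbf1_U$ still satisfies both hypotheses. It is mixing, since $|\gamma|+1\equiv1\pmod p$. We may thus assume $p=1$.

Now choose $n_0$ with $q_n(X)\ge q_n(Y)$ for $n>n_0$. Let $t_1\le\cdots\le t_m$ be the periods at most $n_0$ in $Y$, with multiplicity. There are distinct orbits $\gamma_1,\ldots,\gamma_m$ in $X$ with $|\gamma_j|\le t_j$. Take $X_1$ as in \eqref{eq:many} for these orbits, and choose $n_1\ge n_0$ with $q_n(X_1)\ge q_n(Y)$ for $n>n_1$.

Let $U_j$ be a clopen set meeting $\gamma_j$ once and missing $X_1$ and all other orbits of period at most $n_1$. Form the tower $X'$ with roof
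$$
1+\sum_{j=1}^m(t_j-|\gamma_j|)\mathbf1_{U_j}.
$$
It contains $X_1$, so it is mixing and $h(X')>h(Y)$. The orbits $\gamma_j$ give $q_n(X')\ge q_n(Y)$ for $n\le n_0$. The unchanged orbits give this inequality for $n_0<n\le n_1$, and $X_1$ gives it for $n>n_1$. Krieger's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
If $X_F$ is a tower over $X_E$ with roof not identically one, then the shifts are flow equivalent and no period decreases. The entropy decreases strictly by the Perron--Frobenius theorem. The conditions are therefore necessary.

Assume the conditions. By Lemma~\ref{lem:embed}, a tower $X'$ over $X_E$ contains a proper copy of $X_F$. Eliminate vertices of $F$ until there is a loop, and detach it at depth one. The resulting graph $F'$ has a loop $y$ at a vertex $u$ and an edge $p:v\to u$ with $v\ne u$. Let $g$ be the weight transferred from the unit weight on $F$.

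Form $F^+$ by adding an edge $e^+:v\to r(e)$ for every $e\ne y$ leaving $u$. For an integer $L\ge0$, extend $g$ by $g_L(e^+)=g(py^Le)$. Expand $p,py,\ldots,py^{L-1}$ in $F^+$, and expand $p,py,\ldots,py^L$ in $F'$. The resulting graphs are isomorphic through
$$
e^+\longmapsto py^Le\quad\text{and}\quad py^L\longmapsto py^{L+1},
$$
with all other edges fixed. Thus some flow equivalence from $(F^+,g_L)$ to $(F',g)$ decreases no length.

By Theorem~\ref{thm:extension}, the identification of the copy of $X_F$ with $X_{F'}$ extends to a flow equivalence from $X'$ to $X_{F^+}$. Fix this extension. On a common section $X_W$, let $f'$ be the weight giving periods in $X'$, and let $k$ count the added edges. Then $g_L=g_0+Lg(y)k$, and $g_0=f'$ on closed paths with $k=0$. Since $W$ has finitely many simple cycles, $g_L\ge f'$ on all closed paths for large $L$. By composition, some flow equivalence from $X_E$ to $X_F$ decreases no period.

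Represent this equivalence on a common section, with integer edge roofs $f_E$ and $f_F$. By \eqref{eq:potential}, $f_F$ is cohomologous to $f_E+k_0$ for some integer function $k_0\ge0$. Towers with cohomologous roofs are conjugate. The tower with roof $f_E+k_0$ has the tower with roof $f_E$ as a return map. The section is proper because the entropies differ.
\end{proof}

\paragraph{Degree bounds.} Let $E^\infty$ be the space of right-infinite paths, with shift $\sigma$. The graph groupoid $G_E$ consists of the triples $(\alpha x,|\alpha|-|\alpha'|,\alpha'x)$, where $\alpha,\alpha'$ are finite paths ending at the source of $x\in E^\infty$. Its middle coordinate is a cocycle $\deg$. By \cite[Ex.~3.2]{CS}, $L_K(E)$ is the Steinberg algebra of $G_E$, graded by this cocycle. A path $\alpha$ corresponds to the indicator of $\{(\alpha x,|\alpha|,x)\}$. Likewise, $M_d(L_K(F))$ is the Steinberg algebra of
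$$
H=G_F\times\{1,\ldots,d\}^2,
$$
where the second factor is the pair groupoid, in degree zero. The next lemma is the passage from flow equivalence to groupoid isomorphism in \cite{MM}, keeping track of periodic orbits.

\begin{lemma}\label{lem:groupoid}
Let $\Phi$ be a flow equivalence between the shifts of irreducible graphs $E,F$, with $\Phi_*[1_E]=d[1_F]$. There is an isomorphism $\varphi:G_E\to H$ such that $\deg\varphi(x,|\gamma|,x)=|\Phi\gamma|$ whenever $x\in E^\infty$ lies on a periodic orbit $\gamma$.
\end{lemma}

\begin{proof}
Take rays $R_1,\ldots,R_m$ whose fixed pasts end at $v_1,\ldots,v_m$. On their formal disjoint union, consider the groupoid of triples $(x,n,y)$ with $x_{i+n}=y_i$ for all large $i$. Deleting the fixed pasts identifies it with the reduction of $G_E\times\{1,\ldots,m\}^2$ to $\bigsqcup_jv_jE^\infty\times\{j\}$. One ray for each vertex gives $G_E$.

This groupoid is unchanged up to isomorphism when rays are subdivided or shifted, or when a conjugacy is applied. It is also unchanged when rays inside a section are regarded as subsets of the return system. These isomorphisms respect periodic orbits and the positive generators of isotropy groups. Following $\Phi$ through these operations identifies $G_E$ with the reduction of some $G_F\times\{1,\ldots,m\}^2$, with $m\ge d$, to a clopen set of class $\Phi_*[1_E]$.

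The set $F^\infty\times\{1,\ldots,d\}$ has the same class. By \cite[Sec.~6]{Matui}, two nonempty clopen sets with the same class in $\BF(F)$ are the source and range of a compact open bisection. This applies here because $G_F\times\{1,\ldots,m\}^2$ is itself isomorphic to a clopen reduction of $G_F$. Conjugation by the bisection gives $\varphi$.
\end{proof}

It remains to pass from bounds on periods to bounds on degrees. As in \cite[Lem.~3.2]{KT}, we change degrees by differences of depths, and raise the depth by one on a set chosen to give the correct unit class. Here the set is chosen in the dimension group of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:leavitt}]
Choose $0<\eta<1$ with $a+3\eta<a_0$ and $b-3\eta>b_0$. By Franks' theorem and Theorem~\ref{thm:main}, there is $\Phi$ as in Lemma~\ref{lem:groupoid} with distortion in $[a+3\eta,b-3\eta]$. Identify $E^\infty$ with the unit space $H^0$ through $\varphi$. Put
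$$
\psi(x)=\deg\varphi(x,1,\sigma x)\quad\text{and}\quad S_n\psi=\sum_{i=0}^{n-1}\psi\circ\sigma^i.
$$
The function $\psi$ is locally constant, and its averages on periodic orbits lie in $[a+3\eta,b-3\eta]$. Removing cycles in a higher block graph shows that $S_n\psi/n$ takes values in $[a+2\eta,b-2\eta]$ for large $n$. This average equals $\psi+u-u\circ\sigma$ for a locally constant real function $u$.

We modify $u$ slightly. Suppose it depends on the coordinates $x_0,\ldots,x_{R-1}$. Choose an edge $e$ avoided by some cycle, and add to $u$ the function
$$
x\longmapsto\frac\eta3\,\bigl|\{i:R\le i<R+N,\ x_i=e\}\bigr|.
$$
This changes $u-u\circ\sigma$ by at most $\eta/3$. After a fixed initial block, a path can run any number of times around a simple cycle through $e$ and then move to a cycle avoiding $e$. For large $N$, the values of $u$ therefore include an arithmetic progression with step $\eta/3$ and span at least one. We still have
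\begin{equation}\label{eq:average}
a+\eta\le\psi+u-u\circ\sigma\le b-\eta.
\end{equation}

Let $D=\varinjlim(\mathbb Z^{F^0},\,x\mapsto xA_F)$. A cylinder $\alpha F^\infty\times\{i\}$ has the class of the basis vector $r(\alpha)$ at level $|\alpha|$. This defines $[V]\in D$ for every clopen $V\subseteq H^0$. Let $\delta$ be the automorphism of $D$ raising levels by one. A right Perron eigenvector of $A_F$, with eigenvalue $\rho>1$, gives a homomorphism $\mu:D\to\mathbb R$ that is positive on nonempty clopen sets and satisfies $\mu\circ\delta=\rho^{-1}\mu$. For a continuous function $m:H^0\to\mathbb Z$, put
$$
[V]_m=\sum_{j\in\mathbb Z}\delta^j[V\cap m^{-1}(j)].
$$

Set $m_t=\lfloor u+t\rfloor$. As $t$ increases, $\mu([H^0]_{m_t})$ decreases from infinity to zero. By the choice of $u$, it decreases strictly whenever $t$ increases by $\eta/2$. Hence there is $t$ with
$$
\mu([H^0]_{m_t})>\mu([H^0])>\mu([H^0]_{m_{t+\eta}}).
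$$
Write $m_{t+\eta}=m_t+\mathbf1_U$ and $[H^0]_{m_t}-[H^0]=(1-\delta)z$, with $z\in D$. For clopen $V\subseteq U$,
$$
[H^0]_{m_t+\mathbf1_V}=[H^0]_{m_t}-(1-\delta)[V]_{m_t}.
$$
The two strict inequalities thus give $0<\mu(z)<\mu([U]_{m_t})$.

For large $n$, divide each set $U\cap m_t^{-1}(j)$ into cylinders of length $n-j$. The vector counting all these cylinders by their terminal vertices represents $[U]_{m_t}$ at level $n$. Since $A_F$ is primitive, the Perron--Frobenius theorem shows that, for large $n$, a representative of $z$ at this level lies entrywise between zero and that vector. Selecting the corresponding numbers of cylinders gives $V\subseteq U$ with $[V]_{m_t}=z$. The function $m=m_t+\mathbf1_V$ satisfies
\begin{equation}\label{eq:depth}
[H^0]_m=[H^0]\quad\text{and}\quad t-1<m-u\le t+\eta.
\end{equation}

Divide each $m^{-1}(j)$ into cylinders of length $n-j$, and also divide $H^0$ into cylinders of length $n$. By \eqref{eq:depth}, for large $n$ the two partitions have equally many cylinders ending at each vertex. Matching them gives a compact open bisection with source and range $H^0$. Its arrow $\theta_x$ with source $x$ has degree $m(x)$. Define
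$$
\varphi'(x,n,y)=\theta_x\,\varphi(x,n,y)\,\theta_y^{-1}.
$$
This is an isomorphism $G_E\to H$. For $n\ge1$,
$$
\deg\varphi'(x,n,\sigma^nx)=S_n(\psi+u-u\circ\sigma)(x)+(m-u)(x)-(m-u)(\sigma^nx).
$$
By \eqref{eq:average} and \eqref{eq:depth}, this integer lies strictly between $an-1$ and $bn+1$. It therefore lies between $\lfloor an\rfloor$ and $\lceil bn\rceil$. Units have degree zero. The $*$-isomorphism of Steinberg algebras induced by $\varphi'$ has the required properties.
\end{proof}

\begin{remark}\label{rem:sharp}
The strict inequalities in Theorem~\ref{thm:main}(b) cannot in general be replaced by equalities. The examples of \cite{KR} have $a_0=b_0=1$. A flow equivalence preserving all periods would give cohomologous roofs on a common section, and hence a conjugacy. We do not determine in general when the endpoints are attained.
\end{remark}

\section*{Declaration of AI Use}
This manuscript, including its proofs, was written by an AI system.

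\end{document}
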